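# Multi-leg unitarity and finiteness of electroweak oblique corrections at any loop order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much tree-level unitarity is needed to keep the electroweak oblique corrections finite at a given loop order, in models with arbitrary neutral and charged Higgs bosons and with Yukawa couplings. We show that $S$ and $U$ are finite through $L$ loops if the tree amplitudes with at most $\max(4,2L+1)$ legs are unitary. The $T$ parameter requires $2L+2$ legs and a condition on the Higgs couplings. Neither number of legs can be lowered. We obtain the one-loop divergence of $T$ in closed form. It vanishes for all Higgs self-couplings if and only if every neutral Higgs boson has equal $W$ and $Z$ coupling modifiers. We also give an exact two-loop criterion and a sufficient condition valid at all orders, and we apply the results to extra Higgs bosons.

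## I. Introduction

The couplings of the 125 GeV Higgs boson to $W$ and $Z$ agree so far with the Standard Model (SM), and future colliders will test them more stringently. Without new particles, a deviation would make weak boson scattering grow with energy. It would also make the oblique parameters $S$, $T$ and $U$ [4] ultraviolet (UV) divergent.

Nagai, Tanabashi and Tsumura found that these problems are cured together [1,2]. If all Higgs bosons are neutral, the $2\to2$ unitarity sum rules [5] imply that the tree-level $\rho$ parameter is $\rho_0=1$ and that $S$, $T$ and $U$ are finite at one loop. With Uchida, they extended the statement on $S$ and $U$ to arbitrary scalar sectors [3]. Both results are restricted to one loop, and the general one does not cover $T$. That parameter is known to be calculable in multi-doublet and doublet–septet models [2,6]. It diverges in the Georgi–Machacek (GM) model [7,8] and when $\rho_0$ is a free parameter [9].

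Unitarity at every multiplicity leads to a renormalizable gauge theory [10]; see also Ref. [11]. How many legs are needed at a given loop order, and what distinguishes the models in which $T$ is finite? We answer these questions for the general two-derivative scalar sector.

- **(A)** Unitarity up to $\max(4,2L+1)$ legs makes $S$ and $U$ finite through $L$ loops.
- **(B)** Let $\rho_0=1$. Unitarity up to $2L+2$ legs makes $T$ finite through $L$ loops if the neutral Higgs couplings obey $\kappa_W^n=\kappa_Z^n$ and $\kappa_W^{nm}=\kappa_Z^{nm}$.
- **(C)** For each $L$, both (A) and (B) fail if one leg fewer is required.
- **(D)** At one loop, $\kappa_W^n=\kappa_Z^n$ alone is necessary and sufficient for $T$ to be finite for all Higgs self-couplings.

The finiteness results of Refs. [1–3] are contained in the case $L=1$. We take the geometric language and the use of normal coordinates from Refs. [3,12,13].

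## II. Multi-leg unitarity and finiteness of $S$ and $U$

In this section we first determine what unitarity up to $N$ legs says about the Lagrangian. We then find the loop order at which the unconstrained interactions first enter.

### A. The model

We consider the gauge-invariant Lagrangian

$$
\mathcal L=\mathcal L_{\rm gauge}+\mathcal L_f+\tfrac12 g_{ij}(\phi)D_\mu\phi^iD^\mu\phi^j-V(\phi)+i\psi^\dagger\bar\sigma^\mu D_\mu\psi-\tfrac12\big[\psi^Tm(\phi)\psi+{\rm h.c.}\big],
\tag{1}
$$

with $D_\mu\phi^i=\partial_\mu\phi^i+gW^a_\mu t^i_a+g_YB_\mu t^i_Y$. The Killing vectors $t_A=(t_a,t_Y)$ generate $SU(2)\times U(1)$, and only $t_Q=t_3+t_Y$ vanishes at the vacuum. All scalars except the three Nambu–Goldstone bosons (NGBs) are massive. We write

$$
M_W^2=g^2v^2/4,\qquad M_Z^2=g_Z^2v_Z^2/4,\qquad g_Z^2=g^2+g_Y^2,\qquad \rho_0=v^2/v_Z^2 .
$$

The Weyl fermions $\psi$ transform linearly and may include the top quark. The term $\mathcal L_f$ describes massless fermions $f$ with gauge interactions only. As in Ref. [2], the oblique corrections are read off from the $f\bar f\to f'\bar f'$ amplitudes. We assume an anomaly-free spectrum, work in $4-2\epsilon$ dimensions, and consider UV poles only.

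### B. Unitarity conditions

We call a model *$N$-leg unitary* if every tree amplitude with $r$ legs, $4\le r\le N$, is $O(E^{4-r})$ at high energy $E$ and fixed angles. This is the criterion of Ref. [10], truncated at $N$ legs. The usual sum rules correspond to $N=4$.

We show that a model is $N$-leg unitary if and only if the scalar coordinates can be chosen so that

$$
\mathcal L=\mathcal L_0+\delta\mathcal L
\tag{2}
$$

with the following properties.

- (a) The gauge group acts linearly on $\phi$, and both terms are gauge invariant.
- (b) $\mathcal L_0$ has the form (1), with $g_{ij}=\delta_{ij}$ and $m$ affine in $\phi$. For $N\ge5$ its potential $V_0$ is a polynomial of degree at most four.
- (c) Every vertex of $\delta\mathcal L$, expanded around the vacuum $\phi_0$, has more than $N$ legs.

We use the 't Hooft–Feynman gauge, in which vectors and scalars do not mix, and the exact tree-level equivalence theorem [14]. The theorem states that an amplitude with longitudinal weak bosons equals, up to a phase, the NGB amplitude plus correction terms. In these terms some NGB legs are replaced by vector legs with polarization $\epsilon_L^\mu-p^\mu/M=O(1/E)$. An $r$-leg tree diagram whose vertices all have dimension at most four therefore contributes $O(E^{4-r})$. This proves the "if" part. The converse takes four steps.

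*Step 1: contact terms.* Let $x^i$ be Riemann normal coordinates at the vacuum. If $g_{ij}=\delta_{ij}+O(x^k)$ with $k\ge2$, the Killing identity $\nabla\nabla t=R\,t$ gives $\partial\partial t=O(x^{k-2})$. Hence

$$
t_A=\bar t_A+O(x^k),\qquad \bar t_A^{\,i}\equiv t_A^i(0)+x^j\partial_jt_A^i(0).
\tag{3}
$$

We prove by induction on $r\le N$ that

$$
g_{ij}=\delta_{ij}+O(x^{r-1}),\qquad m={\rm affine}+O(x^{r-1}),\qquad V\text{ has no terms of degree }5,\dots,r .
\tag{4}
$$

This holds for $r=3$. Suppose it holds for $r-1$. By Eq. (3), all vertices with fewer than $r$ legs have dimension at most four. Only the contact diagram can therefore violate the bound at $r$ legs.

Let $H(\cdot,\cdot\,;x,\dots,x)$ be the term of degree $k=r-2$ in the metric. For scalars with flavor vectors $e_a$, the $O(E^2)$ part of the amplitude is proportional to $\sum_{a<b}p_a\!\cdot p_b\,H_{ab}$. Here $H_{ab}$ has $e_a,e_b$ in its first two slots and the remaining vectors in the others. Choose $e_1=e_2=u$ and $e_3=\dots=e_r=w$.

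The Gauss lemma gives $H(z,w;w,\dots,w)=0$ for all $z$ and $w$. Differentiate this identity in $w$ along $u$, once and twice, and set $z=u$ and $z=w$ respectively. The results are

$$
H_{12}+kH_{13}=0,\qquad 2H_{13}+(k-1)H_{34}=0 .
$$

With $s=(p_1+p_2)^2$, momentum conservation then gives

$$
\sum_{a<b}p_a\!\cdot p_b\,H_{ab}=s\left(\tfrac12H_{12}-H_{13}+\tfrac12H_{34}\right)=\frac{k+1}{2(k-1)}\,s\,H_{12}.
\tag{5}
$$

Unitarity requires $H(u,u;w,\dots,w)=0$ for all $u$ and $w$, so $H=0$. By Eq. (3), the $r$-leg vertices of dimension above four that contain gauge fields vanish too.

Two contact terms remain. The degree-$r$ term of $V$ gives a constant amplitude, which is forbidden for $r\ge5$. The degree-$(r-2)$ term of $m$ gives an amplitude of order $E$, which is forbidden for $r\ge4$. This completes the induction.

*Step 2: a fixed point.* We now have $t_A=\bar t_A+O(x^{N-1})$ with $N-1\ge3$. The terms of degree zero and one in the commutators show that the $\bar t_A$ obey the $SU(2)\times U(1)$ algebra. Their linear parts are antisymmetric by the Killing equation, so they generate Euclidean motions.

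Since $SU(2)$ is compact, its fixed points form a nonempty affine subspace. The field $\bar t_Q$ preserves this subspace and vanishes at $x=0$. It therefore vanishes at the point of the subspace closest to $x=0$. That point is fixed by the whole group. Taking it as the origin of $\phi=\phi_0+x$ makes the action of $\bar t_A$ linear.

*Step 3: exact linearization.* For $y$ orthogonal to the NGB directions $t_a(0)$, define the local map

$$
\Psi:\ \exp(\pi^a\bar t_a)\,y\ \longmapsto\ \exp(\pi^at_a)\,y .
$$

An isometry that fixes the origin is linear in normal coordinates, so $t_Q=\bar t_Q$ exactly. In the variables $(\pi,y)$ both group actions then take the same standard form [15], which is determined by the algebra and by $t_Q$. Thus $\Psi$ carries $\bar t_A$ into $t_A$.

The two flows differ by $O(x^{N-1})$ and run for a time $O(x)$, so $\Psi(x)=x+O(x^N)$. Pulling back by $\Psi$ changes $g_{ij}$ by $O(x^{N-1})$ and $m$ by $O(x^N)$. It changes $V$ by $O(x^{N+1})$, because $V'(0)=0$. Equation (4) with $r=N$ therefore survives, and the symmetry is now exactly linear.

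*Step 4: the splitting.* Let $m_0$ be the affine part of $m$. Its failure to be gauge covariant is an affine function of $x$. This failure is cancelled by that of $m-m_0$, which is $O(x^{N-2})$, so it vanishes.

For $N\ge5$, let $V_0$ be the quartic Taylor polynomial of $V$. Then $\bar t_A\cdot\partial V_0$ has degree at most four and equals $-\bar t_A\cdot\partial(V-V_0)=O(x^N)$, so it vanishes. For $N=4$ we take $V_0=V$. The remainders $g_{ij}-\delta_{ij}$, $V-V_0$ and $m-m_0$ define $\delta\mathcal L$, and Eq. (4) gives property (c).

### C. Loop corrections

For $N\ge5$, $\mathcal L_0$ is a renormalizable gauge theory. For $N=4$ its one-loop counterterms still have the form of $\mathcal L_0$, with a general potential; see Sec. III.

We say that *$S$ and $U$ are finite through $L$ loops* if the four-fermion amplitudes become finite to that order after adding two sets of counterterms:

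- the minimal-subtraction counterterms of $\mathcal L_0$;
- $L$-loop counterterms for $v^2$ and $v_Z^2$.

We say that *$T$ is also finite* if this can be done with the bare $\rho$ parameter equal to one. At one loop only the counterterms for $g$, $g_Y$, $v^2$ and $v_Z^2$ enter, as in Ref. [2].

We write $\delta\mathcal L$ in terms of bare fields and bare gauge couplings and expand around $\phi_0$. Gauge invariance and property (c) are then preserved, and the ghost sector is that of $\mathcal L_0$. Tadpole diagrams are kept, and counterterm vertices are counted with their loop order.

Consider a connected four-fermion diagram of order $L$ that contains a vertex of $\delta\mathcal L$ with $r$ legs. Deleting this vertex leaves connected pieces $K$, each of order $\ell_K$ and attached by $k_K$ legs. A line from the vertex to itself counts as a piece with $k_K=2$ and $\ell_K=0$. Then

$$
\sum_Kk_K=r,\qquad L\ge\sum_K(k_K-1+\ell_K).
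\tag{6}
$$

The two open $f$ lines do not pass through the vertex, so at most two pieces contain external legs. The pieces are bounded as follows.

- A piece with external legs has $k_K-1+\ell_K\ge(k_K-1)/2$. Equality holds only for $k_K=1$, $\ell_K=0$.
- Any other piece has $k_K-1+\ell_K\ge k_K/2$, because tree-level tadpoles vanish. Equality holds only for $k_K=2$, $\ell_K=0$.

Adding these inequalities gives

$$
r\le 2L+2 .
\tag{7}
$$

Equality requires each fermion current to be joined to the vertex by one tree-level vector propagator, and the other $2L$ legs to be contracted among themselves. In the self-energy of an external fermion there is only one piece with external legs, so $r\le2L+1$.

Two conclusions follow.

**If the model is $(2L+2)$-leg unitary, $\delta\mathcal L$ does not contribute.** The four-fermion amplitudes through $L$ loops, including their finite parts, are those of $\mathcal L_0$.

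**If it is $(2L+1)$-leg unitary with $L\ge2$, $\delta\mathcal L$ only shifts $v^2$ and $v_Z^2$ at order $L$.** To see this, note that only the equality case of Eq. (7) can occur. The vertex has two vector legs, so it comes from the metric. The factor $g_{ij}-\delta_{ij}=O(x^{2L})$ supplies all the remaining legs, and the diagram is the insertion

$$
\tfrac12\big\langle g_{ij}-\delta_{ij}\big\rangle\,\bar t^{\,i}_A(0)\,\bar t^{\,j}_B(0)\,A^A_\mu A^{B\mu},\qquad A^A_\mu=(gW^a_\mu,\ g_YB_\mu).
\tag{8}
$$

This is independent of momentum and conserves charge. It does not involve the photon, since $\bar t_Q(0)=0$. It is therefore a $W$ mass term plus a $Z$ mass term.

The first conclusion for $L=1$ and the second for $L\ge2$ prove (A).

### D. The numbers of legs are optimal

For $L=1$, requiring one leg fewer imposes no condition. A single Higgs boson with $\kappa_W=\kappa_Z\ne\pm1$ then makes $S$ and $T$ diverge [1].

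For $L\ge2$, take $\mathcal L_0$ to be the SM with a free neutral singlet $\sigma$ of mass $M_\sigma$, and add

$$
\delta\mathcal L=-\frac{v^2}{8}\,F(h,\sigma)\,\big({\rm tr}[\,\mathcal U^\dagger D_\mu\mathcal U\,\tau_3]\big)^2 .
\tag{9}
$$

Here $h$ is the Higgs boson and $\mathcal U$ is the NGB matrix. In the unitary gauge this replaces $(v+h)^2$ by $(v+h)^2+v^2F$ in the $Z$ mass term. We will use

$$
\langle\sigma^{2k}\rangle=(2k-1)!!\,I^k,\qquad I=-\frac{M_\sigma^2}{16\pi^2\epsilon}+{\rm finite}.
$$

First let $F=c\,\sigma^{2L}$. The model is $(2L+1)$-leg unitary and satisfies the coupling conditions in (B). Yet Eq. (8) shifts $v_Z^2$ alone and gives

$$
\alpha\,\delta T=-c\,(2L-1)!!\,I^L ,
\tag{10}
$$

which diverges at $L$ loops.

Next let $F=c\,\sigma^{2L-2}h/v$. This model is $2L$-leg unitary. At first order in $c$, all the $\sigma$ fields are contracted at the vertex. This leaves $F=\eta h/v$, where $\eta=c\,(2L-3)!!\,I^{L-1}$ is of order $L-1$. The $Z$ mass is unchanged, while $\kappa_W=1$ and $\kappa_Z=1+\eta/2$.

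A Higgs boson with these couplings produces the one-loop poles $S=(1-\kappa_Z^2)/(12\pi\epsilon)$ and $U=(\kappa_Z^2-\kappa_W^2)/(12\pi\epsilon)$ [2]. The leading $L$-loop poles linear in $c$ are therefore

$$
S_{\rm div}=-U_{\rm div}=-\frac{c\,(2L-3)!!}{12\pi\epsilon}\left(-\frac{M_\sigma^2}{16\pi^2\epsilon}\right)^{L-1}.
\tag{11}
$$

Counterterms for $v^2$ and $v_Z^2$ cannot remove them. This proves (C).

Particular models can do better than the general bound. For example, anomalous Higgs self-couplings alone leave the precision observables finite at two loops [16].

## III. Finiteness of the $T$ parameter

In this section we assume $\rho_0=1$ and $(2L+2)$-leg unitarity. By Sec. II C, it remains to decide whether the counterterms of $\mathcal L_0$ move the bare $\rho$ parameter away from one.

Let $T_a$ and $Y$ be the Hermitian generators acting on the real vector $\phi$. Define $C=T_aT_a$ and $\Delta=C-3Y^2$. On a multiplet of isospin $j$, $\Delta=j(j+1)-3Y^2$. For neutral $\phi$ the squared weak boson masses are $g^2F_W/4$ and $g_Z^2F_Z/4$, with

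$$
F_W=2\phi^T(C-Y^2)\phi,\qquad F_Z=4\phi^TY^2\phi,\qquad F_W-F_Z=2\phi^T\Delta\phi .
\tag{12}
$$

Expanding in the physical neutral fields $h_n$, of mass $M_n$, defines the couplings:

$$
F_{W,Z}=v^2+2v\sum_n\kappa^n_{W,Z}h_n+\sum_{n,m}\kappa^{nm}_{W,Z}h_nh_m .
\tag{13}
$$

These are the $\kappa_{WW}$ and $\kappa_{ZZ}$ of Ref. [1]. We set $d_n=\kappa_W^n-\kappa_Z^n$ and $d_{nm}=\kappa_W^{nm}-\kappa_Z^{nm}$. As vectors,

$$
\kappa_W=\frac2v(C-Y^2)\phi_0,\qquad \kappa_Z=\frac4vY^2\phi_0,\qquad d=\frac2v\Delta\phi_0 .
\tag{14}
$$

They are neutral and orthogonal to the NGB direction $iY\phi_0$. That $\rho_0=1$ does not force $d=0$ was stressed in Ref. [17].

The Hessian of $V_0$ is positive on the $h_n$. The bare potential, restricted to these fields, thus has a unique perturbative stationary point $h_n=\delta h_n$. By gauge invariance this point is stationary in all directions. The bare $\rho$ parameter is then

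$$
\rho_B-1=\frac{2v\sum_nd_n\,\delta h_n+\sum_{n,m}d_{nm}\,\delta h_n\delta h_m}{F_Z(\phi_0+\delta h)} .
\tag{15}
$$

If $d_n=d_{nm}=0$, this vanishes at every order, which proves (B).

The sum rules of Ref. [1] give $\kappa_W^n=\kappa_Z^n$ and $\kappa_W^{nm}=\kappa_W^n\kappa_W^m=\kappa_Z^{nm}$. **With neutral Higgs bosons only, $(2L+2)$-leg unitarity therefore makes $S$, $T$ and $U$ finite through $L$ loops with no further assumption.**

### A. One loop

For canonically normalized bare fields, the one-loop bare potential is $V_0+\dot V/(2\epsilon)$, where [18]

$$
16\pi^2\dot V=\tfrac12{\rm tr}(V_0'')^2+\tfrac32{\rm tr}\,\mathcal M_V^4-{\rm tr}(m^\dagger m)^2+\big[(\Gamma-3g^2C-3g_Y^2Y^2)\phi\big]\cdot V_0' .
\tag{16}
$$

Here $\mathcal M_V^2(\phi)$ is the vector mass matrix and $\Gamma_{ij}={\rm Re\,tr}(\partial_im^\dagger\partial_jm)$.

This formula also holds for non-polynomial $V_0$. At one loop the potential enters the fluctuation operator only through the dimension-two matrix $V_0''(\phi)$. By power counting and gauge invariance, it can therefore affect only the counterterm for the potential.

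The stationarity condition is $M_n^2\,\delta h_n=-\partial_n\dot V/(2\epsilon)$. To evaluate it we use

$$
(g^2C+g_Y^2Y^2)\phi_0=\frac{2M_W^2\kappa_W+M_Z^2\kappa_Z}{v},\qquad
\partial_n{\rm tr}\,\mathcal M_V^4=\frac{4\,(2M_W^4\kappa_W^n+M_Z^4\kappa_Z^n)}{v}.
$$

We find $\delta h_n=X_n/(32\pi^2v\epsilon)$, with

$$
\begin{aligned}
X_n={}&3\,(2M_W^2\kappa_W^n+M_Z^2\kappa_Z^n)-v\,(\Gamma\phi_0)_n\\
&-\frac1{M_n^2}\Big[6\,(2M_W^4\kappa_W^n+M_Z^4\kappa_Z^n)+v\sum_kM_k^2\lambda_{nkk}-v\,\partial_n{\rm tr}(m^\dagger m)^2\Big].
\end{aligned}
\tag{17}
$$

The index $k$ runs over all real physical scalars, and $\lambda_{nkl}=\partial_n\partial_k\partial_lV_0$ at the vacuum. In the SM, Eq. (17) reproduces the running of the tree-level minimum that follows from the familiar beta functions.

The loop divergence of $\alpha T$ is what the counterterm $\rho_B-1$ cancels. Hence

$$
\boxed{\ \alpha T_{\rm div}=-\frac{1}{16\pi^2v^2\epsilon}\sum_n(\kappa_W^n-\kappa_Z^n)\,X_n\ }
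\tag{18}
$$

This expression includes tadpoles and is gauge independent.

If $d=0$, $T$ is finite whatever the self-couplings are. The tadpole contribution, which is proportional to $\sum_nd_n\langle h_n\rangle$, also vanishes. The conclusion therefore holds equally in the tadpole-free convention of Refs. [2,3].

Conversely, let $d\ne0$, and add $\zeta\,(\phi^T\Delta\phi)^3$ to $V_0$. This term is gauge invariant and has a triple zero at the vacuum. It preserves the vacuum, all masses, all gauge couplings and four-leg unitarity. It shifts $\lambda_{nkl}$ by $6\zeta v^3d_nd_kd_l$, and so shifts $\sum_nd_nX_n$ by

$$
-6\zeta v^4\Big(\sum_n\frac{d_n^2}{M_n^2}\Big)\Big(\sum_kM_k^2d_k^2\Big).
\tag{19}
$$

Both sums are positive, so $T$ diverges for all but one value of $\zeta$. This proves (D).

### B. Two loops

Suppose that the model is six-leg unitary and that $d_n=0$. The linear term in Eq. (15) is then absent, and the two-loop result follows from the one-loop shift alone:

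$$
\rho_B-1=\frac{1}{(32\pi^2v^2\epsilon)^2}\sum_{n,m}d_{nm}X_nX_m .
\tag{20}
$$

Thus $T$ is finite at two loops exactly when this sum vanishes.

It need not vanish. Add to the SM doublet $\Phi$ a massive real triplet $\Sigma$ and a massive singlet $\sigma$, both with zero vacuum expectation value (VEV). Give them the interaction potential $\lambda\,\sigma\,\Sigma^a\Phi^\dagger\tau^a\Phi+\mu\sigma^3$ and stabilizing quartic terms. Then $d_n=0$, and the sum in Eq. (20) equals $4X_\Sigma^2$, where $X_\Sigma$ is the component of $X$ along $\Sigma^0$.

The $\mu$-dependent part of $X_\Sigma$ is $-6\mu v\,(M^2)_{\sigma\sigma}(M^{-2})_{\Sigma\sigma}$, with $M^2$ the neutral mass matrix. Its coefficient is nonzero for $\lambda\ne0$. For all but one value of $\mu$, this renormalizable model has $T$ finite at one loop and divergent at two. The second coupling condition in (B) therefore cannot be dropped.

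## IV. Constraints on extra Higgs bosons

In this section we turn the one-loop criterion into statements about the spectrum. We assume four-leg unitarity and $\rho_0=1$. A multiplet with a neutral component has $j-|Y|$ equal to a non-negative integer, and its largest electric charge is $j+|Y|$.

**If no scalar is doubly charged, $T$ is finite at one loop.** The multiplets that can have a VEV are then $(j,|Y|)=(0,0)$, $(\frac12,\frac12)$ and $(1,0)$, with $\Delta=0,0,2$. Since $\Delta\ge0$ on them, $\phi_0^T\Delta\phi_0=0$ implies $\Delta\phi_0=0$, that is, $d=0$. The restriction to neutral Higgs bosons in Ref. [1] can thus be relaxed to allow any number of singly charged ones.

**If $|\kappa_W^h|>1$ for the 125 GeV boson and $T$ is finite for all self-couplings, there is a scalar of charge at least five.** By (D), every multiplet with a VEV obeys $j(j+1)=3Y^2$. The only solutions with $j+|Y|\le4$ are the singlet and the doublet, and the next is the well-known septet [6]. With singlet and doublet VEVs only, Eq. (14) makes $\kappa_W$ a unit vector, so $|\kappa_W^h|\le1$.

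**In custodial models the divergence is independent of the self-couplings.** Let $V_0$ be invariant under $SU(2)_L\times SU(2)_R$ with $Y=T_R^3$, and let $\phi_0$ be invariant under the diagonal subgroup. Allow Yukawa couplings only for singlets and bidoublets.

The vector $d\propto(T_1^2+T_2^2-2T_3^2)\phi_0$ then belongs to a custodial quintet. The vectors $2\kappa_W+\kappa_Z=4C\phi_0/v$ and $\partial\,{\rm tr}(V_0'')^2$ are singlets, and the fermion terms in Eq. (17) have no quintet component. A neutral quintet state therefore has $\kappa_W^n=d_n/3$ and $\kappa_Z^n=-2d_n/3$. Using $M_Z^2-M_W^2=g_Y^2v^2/4$, Eq. (18) becomes

$$
\alpha T_{\rm div}=\frac{g_Y^2}{32\pi^2\epsilon}\sum_{n\in{\rm quintets}}d_n^2\left[1-\frac{2(M_W^2+M_Z^2)}{M_n^2}\right].
\tag{21}
$$

The total weight is fixed by the singlet couplings $\kappa=4C\phi_0/(3v)$. In each isospin-$j$ component of $\phi_0$, custodial invariance distributes $T_3$ uniformly over $-j,\dots,j$. Writing $\langle O\rangle=\phi_0^TO\phi_0$, we have

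$$
\langle T_3^2\rangle=\tfrac13\langle C\rangle=\tfrac14v^2,\qquad \langle T_3^4\rangle=\tfrac1{15}\langle3C^2-C\rangle,\qquad \langle\Delta^2\rangle=\tfrac15\langle4C^2-3C\rangle .
$$

It follows that

$$
\sum_nd_n^2=\frac95\Big(\sum_{n\in{\rm singlets}}\kappa_n^2-1\Big),
\tag{22}
$$

which is a form of the isospin sum rule of Ref. [19].

Suppose that the 125 GeV boson is a custodial singlet with coupling $\kappa_V$. Suppose also that the lightest quintet mass $M_5$ exceeds $\sqrt{2(M_W^2+M_Z^2)}\simeq172$ GeV. Then

$$
\epsilon\,\alpha T_{\rm div}\ \ge\ \frac{9g_Y^2}{160\pi^2}\,(\kappa_V^2-1)\left[1-\frac{2(M_W^2+M_Z^2)}{M_5^2}\right].
\tag{23}
$$

For $\kappa_V>1$, no choice of custodial multiplets or custodial potential in this mass range can cancel the divergence. The GM divergence [7,8] is the special case of Eq. (21) with one quintet and $d^2=3s_H^2$, where $s_H^2$ is the triplet fraction of $v^2$.

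## V. Summary

We have related tree-level unitarity to the finiteness of the oblique corrections at every loop order, for arbitrary two-derivative scalar sectors with Yukawa couplings. Through $L$ loops, $S$ and $U$ are protected by unitarity up to $\max(4,2L+1)$ legs. With $2L+2$ legs, the four-fermion amplitudes coincide with those of a linearly realized model. Both numbers are optimal.

For $T$, Eqs. (18) and (20) give the exact criteria at one and two loops. Equality of the $W$ and $Z$ couplings to one and to two neutral Higgs bosons is sufficient at all orders. If future measurements find $\kappa_W^h\ne\kappa_Z^h$, $T$ is an independent parameter of any unitary model of this class, unless the self-couplings are tuned. If they find $\kappa_W^h=\kappa_Z^h>1$, the only other way out is a scalar of charge five or more.
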